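\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

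\title[Boundedness of families via vanishing]{Geometric Shafarevich boundedness via the Akizuki--Nakano vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shentu's boundedness theorem for admissible families of stable minimal models. One application of the logarithmic Akizuki--Nakano vanishing theorem replaces the variations of mixed Hodge structure in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

The geometric Shafarevich conjecture, proved by Par\v{s}in \cite{Parsin} and Arakelov \cite{Arakelov}, says that a smooth complex curve carries only finitely many non-isotrivial smooth families of projective curves of a given genus at least two. Families of higher-dimensional varieties can deform \cite{Faltings}. The part of the conjecture that survives is \emph{boundedness}: there should be finitely many deformation types.

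For canonically polarized manifolds, Bedulev--Viehweg \cite{BV} bounded the degree of the moduli map on curves. Kov\'acs--Lieblich \cite{KL} showed, for general Deligne--Mumford stacks, that such a degree bound implies boundedness. Shentu \cite{Shentu} recently proved the degree bound, and hence boundedness, for admissible families of Birkar's stable minimal models \cite{Birkar}, a class that includes KSB pairs. The purpose of this paper is to give a simpler proof of his theorems.

Let $\sM=\sM_{\rm slc}(d,\Phi_c,\Gamma,\sigma)$ be Birkar's moduli stack and $M$ its coarse space. Let $\sS\subset\sM$ be a strictly birationally admissible locally closed substack; roughly, its universal family is fiberwise log birational to a simple normal crossing family (Definition \ref{defn_admissible}). Write $\overline{\sS}$ for its closure and $\partial\sS=\overline{\sS}\setminus\sS$. Two morphisms $S\to\sS$ are \emph{deformation equivalent}, written $\simeq_{\sS}$, if both occur in one family $S\times T\to\sS$ with $T$ connected, reduced and of finite type.

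\begin{thm}[Deformation boundedness, {\cite[Theorem 1.1]{Shentu}}]\label{thm_set}
For every algebraic variety $S$ with compact singular locus, $\Hom(S,\sS)/\simeq_{\sS}$ is a finite set.
\end{thm}

\begin{thm}[Boundedness of Hom-stacks, {\cite[Theorem 1.2]{Shentu}}]\label{thm_Hom}
Let $\overline S$ be any compactification of such a variety $S$, and put $\partial S=\overline S\setminus S$. Then
\[
\Hom\big((\overline S,\partial S),(\overline{\sS},\partial\sS)\big)
\]
is of finite type. More precisely, the morphisms $\phi\colon\overline S\to\overline{\sS}$ with $\phi(S)\subset\sS$ form a constructible subset of a finite type open substack of $\Hom(\overline S,\overline{\sS})$.
\end{thm}

As in the proof given in \cite{Shentu}, a morphism of pairs is understood to send $S$ into $\sS$, as well as $\partial S$ into $\partial\sS$. Without the first requirement one could compose a nonconstant map $\bP^1\to\overline{\sM}_g$ with self-maps of $\bP^1$ of arbitrary degree.

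Let $\lambda=\lambda_{a,r}$ be the ample $\bQ$-line bundle on $M$ given by $\det f_*\sO_X(r(K_{X/S}+B+aA))$, and let $l$ be the rank of this direct image (\S\ref{section_moduli}). The substance of both theorems is the following estimate. If $C$ is a smooth projective curve, $D\subset C$ is finite, and $\xi\colon C\to M$ is induced by a morphism $C\setminus D\to\sS$, then
\begin{equation}\label{eq_bound}
\deg\xi^*\lambda\le lrd\cdot\max\{0,\deg(K_C+D)\}.
\end{equation}
Nothing sharper is needed for boundedness. With some further input, however, the same method gives the whole of Shentu's Arakelov inequality.

\begin{thm}[Arakelov inequality]\label{thm_Arakelov}
Let $S$ be a smooth projective $n$-fold and $D$ a reduced simple normal crossing divisor with $K_S+D$ pseudo-effective. Suppose that $\xi\colon S\to M$ is induced on $S\setminus D$ by a birationally admissible family.
\begin{enumerate}
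\item For every movable curve class $\alpha$, one has $\xi^*\lambda\cdot\alpha\le lrd\,(K_S+D)\cdot\alpha$.
\item If $K_S+D$ is ample, then $\xi^*\lambda\cdot(K_S+D)^{n-1}\le\frac{lrd}{n}(K_S+D)^n$.
\item If $n=1$, then $\deg\xi^*\lambda\le\frac{lrd}{2}\deg(K_S+D)$.
\end{enumerate}
\end{thm}

Parts (2) and (3) are as in \cite[Theorem 1.3]{Shentu}. The bound stated there for movable classes is $\frac{lrd}{2}n^{klrd-1}(K_S+D)\cdot\alpha+\frac2kD\cdot\alpha$, for suitable integers $k\ge1$. It follows from (3) if $n=1$, and from (1) if $n\ge2$, since $l\ge2$ when $d\ge1$.

There are two established approaches to estimates like \eqref{eq_bound}. The first \cite{Migliorini,Kovacs00,BV,Kovacs02,Dundon} applies vanishing theorems of Akizuki--Nakano type to the exterior powers of the cotangent sequence; Zhang \cite{Zhang} treated zeros of one-forms in the same way. It requires the log canonical divisor of the fibers to be ample, or nearly so. On a resolution of a stable pair this divisor is only big, and Akizuki--Nakano vanishing fails for big divisors.

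The second approach, due to Viehweg--Zuo \cite{VZ01}, maps the differential forms of the family to those of a cyclic cover, and then uses the negativity properties of the Hodge bundles of the cover. Popa--Schnell \cite{PS} make this comparison for Koszul complexes, using Hodge modules. Shentu follows the second approach. His proof involves a Higgs sheaf inside an admissible variation of mixed Hodge structure \cite{Shentu25}, Simpson's parabolic semistability theorem, and semi-log resolutions of fiber powers. The later papers \cite{ShentuPairs,Xu,Pfammatter}, which extend or sharpen the inequalities, also rest on the Viehweg--Zuo construction.

We take the comparison map from the second approach and the vanishing theorem from the first. On a Kawamata cover, a big divisor becomes the sum of an \emph{integral} ample divisor and an effective divisor. This device is familiar from the Kawamata--Viehweg theorem; see \cite{AMPW} for its use with differential forms. The exact Koszul complex of the family then maps to a complex on the cover whose terms satisfy Akizuki--Nakano vanishing. The second complex is not exact, because the cover has new singular fibers. Our observation, which we have not found in the literature, is that its exactness is never needed. So the new singular fibers can be ignored, and no Hodge bundles have to be extended across them.

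Section \ref{section_vanishing} carries out this argument, and Section \ref{section_degree} deduces \eqref{eq_bound}. Section \ref{section_boundedness} passes from \eqref{eq_bound} to Theorems \ref{thm_set} and \ref{thm_Hom} by the general results of Kov\'acs--Lieblich and Olsson, as is done in \cite{Shentu}. Section \ref{section_refinements} proves Theorem \ref{thm_Arakelov} and is not used elsewhere. Our proofs use only definitions from \cite{Shentu,Shentu25}, and none of their results.

\medskip
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item We work over $\bC$. A \emph{log pair} $(Y,D_Y)$ is a connected smooth projective variety with a reduced simple normal crossing (snc) divisor. We abbreviate $\Omega^p_Y(\log D_Y)$ to $\Omega^p_Y(\log)$.
\item A \emph{morphism of log pairs} $g\colon(Y,D_Y)\to(S,D)$ is a surjective morphism with $g^{-1}(D)\subset D_Y$. Logarithmic forms pull back along it. We put
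\[L_g=K_Y+D_Y-g^*(K_S+D).\]
We call $g$ a \emph{log fibration} if $Y$ and all strata of $D_Y$ are smooth over $S\setminus D$. Its fibers may be disconnected.
\item For a complex $\sK$, we write $\sK^{\le d}$ for the complex obtained by deleting the terms of degree greater than $d$.
\end{itemize}

\section{Cohomological Arakelov inequality}\label{section_vanishing}

The main result of this section is Theorem \ref{thm_key}.

\subsection{Two classical tools}

\begin{thm}[Logarithmic Akizuki--Nakano vanishing, {\cite[Corollary 6.4]{EV}}]\label{thm_AN}
If $(Z,D_Z)$ is a log pair and $H$ is an ample divisor on $Z$, then
\[H^q\big(Z,\Omega^p_Z(\log)(-H)\big)=0\qquad\text{for }p+q<\dim Z.\]
\end{thm}

\begin{lem}\label{lem_cover}
Let $F$ be a big $\bQ$-divisor on a log pair $(Y,D_Y)$. There is a generically finite morphism of log pairs $\tau\colon(Z,D_Z)\to(Y,D_Y)$ such that $\tau^*F=H+E$, where $H$ and $E$ are integral divisors, $H$ is ample and $E$ is effective.
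\end{lem}

\begin{proof}
By Kodaira's lemma and resolution of singularities, there is a birational morphism $\pi\colon Y'\to Y$ from a smooth projective variety with $\pi^*F=H'+E'$. Here $H'$ is an ample $\bQ$-divisor, $E'\ge0$, and $H'$, $E'$ and $\pi^{-1}(D_Y)$ are supported in one snc divisor. By Kawamata's covering theorem \cite[Theorem 17]{Kawamata}, there is a finite cover $Z\to Y'$ with $Z$ smooth, on which this divisor has snc preimage and $H'$, $E'$ become integral. Take $D_Z$ to be the reduced preimage of $D_Y$.
\end{proof}

\subsection{The Koszul complex of a family}

\begin{thm}\label{thm_key}
Let $g\colon(Y,D_Y)\to(C,D)$ be a log fibration of relative dimension $d$ over a curve with $\deg(K_C+D)\ge0$. Then $L_g-d\,g^*(K_C+D)$ is not big.
\end{thm}

\begin{proof}
Put $N=g^*(K_C+D)$, a nef divisor. Pullback of forms defines a section $\theta$ of $\Omega^1_Y(\log)(-N)$, and $\theta$ vanishes nowhere. Over $C\setminus D$ this holds because all strata are smooth over $C$. At a point over $D$, a local parameter $t$ of $C$ is a unit times a nontrivial monomial in local equations of $D_Y$, so $dt/t$ has a nonzero residue. Therefore the Koszul complex
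\[
\sK^p=\Omega^p_Y(\log)\big((d-p)N-L_g\big),\qquad 0\le p\le d+1,
\]
with differential $\theta\wedge$ is exact. Its last term is $\sK^{d+1}=\sO_Y$.

\emph{Step 1: Non-vanishing.} Let $\tau\colon(Z,D_Z)\to(Y,D_Y)$ be any generically finite morphism of log pairs, and $E$ any effective divisor on $Z$. Wedge product with the pullback of $\theta$ makes
\[
\sL^p=\Omega^p_Z(\log)\big((d-p)\tau^*N-\tau^*L_g+E\big),\qquad 0\le p\le d+1,
\]
into a complex. Pullback of forms and the inclusion $\sO_Z\subset\sO_Z(E)$ give a morphism of complexes $\tau^*\sK\to\sL$, which is an isomorphism at the generic point. The last differentials induce the horizontal arrows of a commutative square
\begin{equation}\label{eq_square}
\begin{CD}
\bH^d(Z,\tau^*\sK^{\le d}) @>{\sim}>> H^0(Z,\sO_Z)\\
@VVV @VVV\\
\bH^d(Z,\sL^{\le d}) @>>> H^0(Z,\sL^{d+1}).
\end{CD}
\end{equation}
The top arrow is bijective, because a bounded exact complex of vector bundles stays exact under pullback. The right arrow is nonzero. Hence
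\begin{equation}\label{eq_nonvanishing}
\bH^d(Z,\sL^{\le d})\ne0.
\end{equation}

\emph{Step 2: Vanishing.} Suppose that $L_g-dN$ is big. By Lemma \ref{lem_cover} we can choose $\tau$ and $E$ so that $\tau^*(L_g-dN)=H+E$ with $H$ ample. Then
\[\sL^p=\Omega^p_Z(\log)(-H-p\,\tau^*N),\]
and $H+p\,\tau^*N$ is ample. Since $\dim Z=d+1$, Theorem \ref{thm_AN} gives $H^{d-p}(Z,\sL^p)=0$ for $0\le p\le d$. Thus $\bH^d(Z,\sL^{\le d})=0$, contradicting \eqref{eq_nonvanishing}.
\end{proof}

\section{Degree bound for families of stable minimal models}\label{section_degree}

\subsection{The moduli stack and its polarization}\label{section_moduli}

A \emph{stable minimal model} $(X,B),A$ consists of a connected projective slc pair $(X,B)$ with $K_X+B$ semi-ample, and a $\bQ$-divisor $A\ge0$ such that $(X,B+tA)$ is slc and $K_X+B+tA$ is ample for small $t>0$. The data $(d,\Phi_c,\Gamma,\sigma)$ prescribe the dimension $d$, the coefficients of $A$ and $B$, and certain volumes. They enter only through Theorem \ref{thm_moduli}.

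Given $r\ge1$, a \emph{stable family} will mean a projective locally stable family $f\colon(X,\Delta)\to T$ over a reduced base \cite{Kollar} such that, for $L_f=K_{X/T}+\Delta$, the divisor $rL_f$ is Cartier, and is very ample without higher cohomology on the fibers. In particular, $f$ is flat with slc fibers. By \cite[Theorem 4.54]{Kollar},
\begin{equation}\label{eq_slc}
(X,\Delta+f^*\Sigma)\text{ is slc whenever $T$ is smooth and $\Sigma\subset T$ is a smooth divisor.}
\end{equation}

\begin{thm}[Birkar \cite{Birkar}; for ampleness, \cite{Fujino,KP,PX}]\label{thm_moduli}
The stack $\sM$ is a proper Deligne--Mumford stack, and $M$ is projective. Let $0<a\le1$ be a sufficiently small rational number, and let $r$ be sufficiently large and divisible. Then every family $f\colon(X,B),A\to T$ in $\sM$ over a reduced base gives a stable family with $\Delta=B+aA$. The line bundles $\det f_*\sO_X(rL_f)$ define an ample $\bQ$-line bundle $\lambda$ on $M$.
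\end{thm}

We fix such $a$ and $r$. Treating the finitely many connected components of $\sM$ separately, we regard the rank $l$ of $f_*\sO_X(rL_f)$ as constant.

Let $(S,D)$ be a log pair, and let $f^o$ be a family in $\sM$ over $S\setminus D$ whose moduli map extends to $\xi\colon S\to M$. Then there are a finite cover $\rho\colon\widetilde S\to S$, with $\widetilde S$ normal and irreducible, and a family $f$ in $\sM$ over $\widetilde S$ that agrees generically with the pullback of $f^o$. Indeed, take a finite surjection $M'\to\sM$ from a scheme \cite[Th\'eor\`eme 16.6]{LMB}, and normalize $S$ in the function field of a dominant component of $(S\setminus D)\times_{\sM}M'$. The rational map $\widetilde S\dashrightarrow M'$ lifts $\xi\rho$ through the finite map $M'\to M$, so it is a morphism. We have
\begin{equation}\label{eq_det}
\det f_*\sO_X(rL_f)\sim_{\bQ}\rho^*\xi^*\lambda.
\end{equation}

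\subsection{Admissibility and smooth models}

An \emph{snc family} is a projective morphism $(X_2,\Delta_2)\to T$ given locally, inside a smooth $T$-scheme with relative coordinates $z_i,y_j$, by $X_2=(z_1\cdots z_k=0)$ and $\Delta_2=\sum a_j(y_j=0)$ with $a_j\ge0$.

\begin{defn}[\cite{Shentu}]\label{defn_admissible}
A family $(X,B),A\to T$ is \emph{birationally admissible} if there is a diagram of semi-log resolutions of pairs over $T$
\begin{equation}\label{eq_roof}
(X,B+A)\xleftarrow{\ p\ }(X_1,\Delta_1)\xrightarrow{\ q\ }(X_2,\Delta_2)
\end{equation}
in which $(X_2,\Delta_2)\to T$ is an snc family. A locally closed substack $\sS\subset\sM$ is \emph{strictly birationally admissible} if its universal family has such a diagram, and $p$ and $q$ restrict to semi-log resolutions of pairs on every geometric fiber.
\end{defn}

All we need to know about semi-log resolutions of pairs is that $p$ and $q$ are projective and birational, and that
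\begin{equation}\label{eq_discrepancy}
K_{X_1}+\Delta_1=p^*(K_X+B+A)+E_p=q^*(K_{X_2}+\Delta_2)+E_q,
\end{equation}
where $E_p$ and $E_q$ are effective and exceptional for $p$ and $q$ respectively. We keep only the following consequence.

\begin{defn}
Let $(X^o,\Delta^o)\to S^o$ be a stable family over a connected smooth variety with generic point $\eta$. A \emph{smooth model} consists of a smooth projective morphism $Y^o\to S^o$, with $Y^o$ possibly disconnected, a reduced relative snc divisor $D^o\subset Y^o$, and a birational map $Y^o_\eta\dashrightarrow X^o_\eta$ under which
\begin{equation}\label{eq_model}
H^0\big(X^o_\eta,r(K_{X^o_\eta}+\Delta^o_\eta)\big)\subset H^0\big(Y^o_\eta,r(K_{Y^o_\eta}+D^o_\eta)\big)
\end{equation}
as spaces of rational $r$-canonical forms.
\end{defn}

\begin{lem}\label{lem_model}
If a family in $\sM$ over $S^o$ is birationally admissible, or is induced by a morphism $S^o\to\sS$, then the associated stable family has a smooth model.
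\end{lem}

\begin{proof}
In both cases we have a diagram \eqref{eq_roof} over $S^o$ in which $X_2$ is an snc family, and $p$, $q$ are semi-log resolutions on the geometric generic fiber. Let $Y^o$ be the normalization of $X_2$, and let $D^o$ be the union of the conductor and the preimage of $\Supp\Delta_2$. The local equations show that $Y^o$ is smooth over $S^o$ and that $D^o$ is a relative snc divisor.

We check \eqref{eq_model} on the geometric generic fiber. Let $s$ be a section of $r(K_X+B+aA)$, and let $G$ be a prime divisor on the fiber of $Y^o$. Since $(X,B+aA)$ is slc, $s$ has a pole of order at most $r$ along $G$. Now suppose that $G\not\subset D^o$. At the generic point of $G$, the scheme $X_2$ is smooth, $q$ is an isomorphism, and $\Delta_1=\Delta_2=0$. By \eqref{eq_discrepancy} and $a\le1$, some power $s^m$ is a section of $mr(K_{X_1}+\Delta_1)$. So $s$ has no pole along $G$.
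\end{proof}

\subsection{Comparison of pluricanonical forms}

The next lemma moves bigness from the stable family to the smooth model. It is close in spirit to Park's logarithmic base change theorem \cite{Park}. For \eqref{eq_bound} we need it only when $S$ is a curve, in which case $R=0$.

\begin{lem}\label{lem_comparison}
Let $(S,D)$ be a log pair, and let $f^o$ be a stable family over $S\setminus D$ with a smooth model. Let $\rho\colon\widetilde S\to S$ be a finite cover with $\widetilde S$ normal and irreducible, and let $f\colon(X,\Delta)\to\widetilde S$ be a stable family that agrees generically with the pullback of $f^o$. Let $Q$ be a $\bQ$-divisor on $S$ such that $L_f-f^*\rho^*Q$ is big on some irreducible component $X'$ of $X$.

Then there are a log fibration $g\colon(Y,D_Y)\to(S,D)$ with $\dim Y=\dim X$, and a divisor $R$ on $Y$ with $\codim g(\Supp R)\ge2$, such that $L_g+R-g^*Q$ is big.
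\end{lem}

\begin{proof}
The variety $X'$ rationally dominates a component of $Y^o$. Compactify this component to a log fibration $g$, with $D_Y$ the union of $g^{-1}(D)$ and the closure of $D^o$. Let $v\colon Y'\to Y$ be the normalization of $Y$ in the function field of $X'$. Thus $v$ is finite, and $Y'$ is birational to $X'$ over $\widetilde S$. Local sections of $rL_f$ and of $rv^*L_g$ are both rational relative $r$-canonical forms on $Y'$.

Let $G\subset Y'$ be a prime divisor whose image in $S$ has codimension at most one, and let $s$ generate $\sO_X(rL_f)$ at the center of $G$ on $X'$. We claim that $s$ is a regular section of $rv^*L_g$ along $G$.

If $G$ dominates $S$, this follows from \eqref{eq_model}, because $rL_f$ is globally generated on the generic fiber. Otherwise $G$ lies over prime divisors $\widetilde\Sigma\subset\widetilde S$ and $\Sigma\subset S$, and we work near their generic points. Recall that a top-degree form with a simple pole along a divisor keeps a simple pole under finite pullback, since $dt^m/t^m=m\,dt/t$. So a generator $\beta$ of $\omega_S(\Sigma)$ also generates $\omega_{\widetilde S}(\widetilde\Sigma)$. By \eqref{eq_slc}, $s\otimes\beta^{\otimes r}$ has a pole of order at most $r$ along $G$.

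On the other hand, let $e$ generate $\sO_Y(L_g)$ at the generic point of $v(G)$. Then $e\otimes\beta$ has a simple pole along $v(G)$. If $\Sigma\subset D$, this is because $v(G)\subset D_Y$. If not, it is because $g$ is smooth there and $v(G)\not\subset D_Y$. Hence $(e\otimes\beta)^{\otimes r}$ has a pole of order exactly $r$ along $G$. So $s/e^{\otimes r}$ is regular along $G$, as claimed.

Only finitely many prime divisors of $Y'$ remain. Let $R$ be a large multiple of the sum of their images in $Y$. Then the claim holds for every $G$ with $L_g+R$ in place of $L_g$. Since $Y'$ is normal, for sufficiently divisible $m$ we get
\[
H^0\big(X',m(L_f-f^*\rho^*Q)\big)\subset H^0\big(Y',m\,v^*(L_g+R-g^*Q)\big).
\]
Thus $v^*(L_g+R-g^*Q)$ is big, and hence so is $L_g+R-g^*Q$.
\end{proof}

\subsection{Proof of the degree bound}

By Lemma \ref{lem_model}, the following statement contains \eqref{eq_bound}.

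\begin{thm}\label{thm_curve}
Let $C$ be a smooth projective curve, and let $\xi\colon C\to M$ be induced by a family over $C\setminus D$ that has a smooth model. Then $\deg\xi^*\lambda\le lrd\cdot\max\{0,\deg(K_C+D)\}$.
\end{thm}

\begin{proof}
If $\deg(K_C+D)<0$, add points to $D$ until this degree is zero. Take $\rho\colon\widetilde C\to C$ and $f\colon(X,\Delta)\to\widetilde C$ as in \S\ref{section_moduli}, and put
\[Q=d(K_C+D),\qquad L=L_f-f^*\rho^*Q.\]
Suppose that $\deg\xi^*\lambda>lr\deg Q$. By \eqref{eq_det}, the vector bundle $f_*\sO_X(rL)$ has positive degree. The first step $V$ of its Harder--Narasimhan filtration is semistable of positive degree, hence ample \cite{Hartshorne}.

Fix $x\in\widetilde C$. For $m\gg0$ the bundle $(\Sym^mV)(-x)$ is globally generated. The multiplication map $\Sym^mV\to f_*\sO_X(mrL)$ is nonzero because $X$ is reduced. So $mrL-X_x$ has a section that is nonzero on some component $X'$. Since $L$ is $f$-ample, $L+bX_x$ is ample for $b\gg0$. Therefore
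\[(1+bmr)L=(L+bX_x)+b(mrL-X_x)\]
is big on $X'$. Lemma \ref{lem_comparison} now gives a log fibration $g$ of relative dimension $d$ over $(C,D)$ with $L_g-g^*Q$ big. This contradicts Theorem \ref{thm_key}.
\end{proof}

\section{Boundedness of admissible families}\label{section_boundedness}

\subsection{Deformation boundedness}

We use the following general result on stacks.

\begin{thm}[Kov\'acs--Lieblich {\cite[Theorem 1.7 and Proposition 2.6]{KL}}]\label{thm_KL}
Let $\sU$ be an open substack of a proper Deligne--Mumford stack with projective coarse space $\overline U$, and fix an ample line bundle on $\overline U$. Assume that $\sU$ is weakly bounded: for every smooth projective curve $C$, finite set $D\subset C$ and morphism $C\setminus D\to\sU$, the degree of $C\to\overline U$ is bounded in terms of the genus of $C$ and $\#D$. Let $S$ be a variety with compact singular locus.
\begin{enumerate}
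\item The morphisms $S\to\sU$ fall into finitely many deformation types.
\item There are a scheme $T$ of finite type and a morphism $\Xi\colon S\times T\to\overline U$ such that every morphism $S\to\sU$ induces $\Xi_t$ for some $t\in T(\bC)$.
\end{enumerate}
\end{thm}

It is enough to check weak boundedness over $\bC$. A morphism from a curve over a larger field can be spread out and specialized without changing the genus, $\#D$ or the degree.

\begin{proof}[Proof of Theorem \ref{thm_set}]
The stack $\sS$ is open in the proper stack $\overline{\sS}$. The coarse space $\overline U$ of $\overline{\sS}$ is closed in $M$, so $\lambda$ is ample on it. By \eqref{eq_bound}, $\sS$ is weakly bounded. Apply Theorem \ref{thm_KL}(1).
\end{proof}

\subsection{Boundedness of the Hom stack}

By Olsson's theorems, $\Hom(\overline S,\overline{\sS})$ is an algebraic stack locally of finite type \cite[Theorem 1.1]{Olsson06}, and the morphism
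\begin{equation}\label{eq_Olsson}
\Hom(\overline S,\overline{\sS})\to\Hom(\overline S,\overline U)
\end{equation}
is of finite type \cite[Theorem 1.1]{Olsson07}.

\begin{proof}[Proof of Theorem \ref{thm_Hom}]
Take $\Xi$ as in Theorem \ref{thm_KL}(2), and let $G\subset\overline S\times T\times\overline U$ be the closure of its graph. Replacing $T$ by the disjoint union of finitely many reduced strata, we may assume that $G$ is flat over $T$ and that each $G_t$ is the closure of the graph of $\Xi_t$. Then $\Xi_t$ extends to $\overline S$ exactly when $G_t\to\overline S$ is an isomorphism. This condition defines an open subset $T'\subset T$, over which $G$ is the graph of a morphism $\overline S\times T'\to\overline U$.

The image of $T'$ in $\Hom(\overline S,\overline U)$ lies in a quasi-compact open subset. The preimage of this subset under \eqref{eq_Olsson} is an open substack of finite type, and it contains every $\phi$ with $\phi(S)\subset\sS$. Within it, the condition $\phi(S)\subset\sS$ is constructible by Chevalley's theorem, and the condition $\phi(\partial S)\subset\partial\sS$ is closed.
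\end{proof}

\section{Proof of Theorem \ref{thm_Arakelov}}\label{section_refinements}

We use the square \eqref{eq_square} twice more. The family in Theorem \ref{thm_Arakelov} has a smooth model by Lemma \ref{lem_model}.

\subsection{Bases of dimension one}

The factor $\frac12$, which for semistable families goes back to Viehweg--Zuo \cite{VZ06}, comes from a stronger vanishing theorem. We state it in its Serre dual form.

\begin{thm}[Arapura {\cite[Theorem 3]{Arapura}}]\label{thm_Arapura}
Let $H$ be an ample divisor on a log pair $(Z,D_Z)$. Let $\sE$ be a nilpotent, $H$-semistable logarithmic Higgs bundle with vanishing rational Chern classes. Then its Higgs complex satisfies $\bH^i\big(Z,\Omega^\bullet_Z(\log)\otimes\sE(-H)\big)=0$ for $i<\dim Z$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_Arakelov}(3)]
We show that, in the setting of Theorem \ref{thm_key}, even $L_g-\frac d2N$ is not big. The proof of Theorem \ref{thm_curve} with $Q=\frac d2(K_C+D)$ then gives the result.

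Suppose it is big, and write $\tau^*(L_g-\frac d2N)=H+E$ as in Lemma \ref{lem_cover}. In particular, $\frac d2\tau^*N$ is integral. Put
\[
\sE=\bigoplus_{p=0}^d\sE_p,\qquad \sE_p=\sO_Z\big((\tfrac d2-p)\tau^*N\big).
\]
The pullback of $\theta$ gives maps $\sE_p\to\Omega^1_Z(\log)\otimes\sE_{p+1}$, with $\sE_{d+1}=0$, which form a nilpotent Higgs field. The Chern classes of $\sE$ vanish, because $N^2=0$ and $\sum_p(\frac d2-p)=0$.

The maximal destabilizing Higgs subsheaf of $\sE$ is unique, so it is preserved by the automorphisms acting as $t^p$ on $\sE_p$, for $t\in\bC^*$. Being graded and saturated, it equals $\bigoplus_{p\ge k}\sE_p$ for some $k$. This sheaf has degree at most zero, so $\sE$ is semistable.

Now $\sL^p=\Omega^p_Z(\log)\otimes\sE_p(-H)$ for $p\le d$. Hence $\sL^{\le d}$ is a direct summand of the complex in Theorem \ref{thm_Arapura}, and $\bH^d(Z,\sL^{\le d})=0$. This contradicts \eqref{eq_nonvanishing}.
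\end{proof}

\subsection{Bases of arbitrary dimension}

Let $(S,D)$ be a log pair of dimension $n$. Put $V=\Omega^1_S(\log)$, and fix a very ample divisor $P$ on $S$. The next proposition produces symmetric differentials of the kind constructed by Viehweg--Zuo \cite{VZ02}.

\begin{prop}\label{prop_symmetric}
Let $g\colon(Y,D_Y)\to(S,D)$ be a log fibration of relative dimension $e$. Suppose that $L_g+R-g^*Q$ is big, where $Q$ and $R$ are divisors and $\codim g(\Supp R)\ge2$. Then $(\Sym^jV)(K_S+nP-Q)$ has a nonzero section for some $0\le j\le e$.
\end{prop}

\begin{proof}
\emph{Step 1: Non-vanishing.} Remove from $S$ the set $g(\Supp R)$, the singular locus of $D$, and the images of the points at which a stratum of $D_Y$ lying over $D$ is not smooth over $D$. By generic smoothness, the remaining open set $U$ has complement of codimension at least two. Over $U$, the sheaf $g^*V$ is a subbundle of $\Omega^1_Y(\log)$. Indeed, take local coordinates with $D=(t_1=0)$. At a point over $D$, the form $dt_1/t_1$ has a nonzero residue, while $dt_2,\dots,dt_n$ are independent on the smallest stratum through that point.

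Hence the Koszul complex
\[
0\to g^*\Sym^eV\to g^*\Sym^{e-1}V\otimes\Omega^1_Y(\log)\to\dots\to\Omega^e_Y(\log)\to\sO_Y(L_g)\to0
\]
is exact over $U$; its last map is wedge product with $\det g^*V$. Let $\sK$ be its twist by $-L_g$, placed in degrees $0,\dots,e+1$.

Write $\tau^*(L_g+R-g^*Q)=H+E$ as in Lemma \ref{lem_cover}, and put $h=g\tau$ and $Z_U=h^{-1}(U)$. Let $\sL$ be the analogous complex for $h^*V\to\Omega^1_Z(\log)$, twisted by $-H-h^*Q$. Over $U$ there is again a generic isomorphism $\tau^*\sK\to\sL$, and the square \eqref{eq_square} gives $\bH^e(Z_U,\sL^{\le e})\ne0$. So for some $0\le p\le e$,
\begin{equation}\label{eq_class}
H^{e-p}\big(Z_U,\ h^*\big((\Sym^{e-p}V)(-Q)\big)\otimes\Omega^p_Z(\log)(-H)\big)\ne0.
\end{equation}

\emph{Step 2: Duality.} Put $\sG=Rh_*\big(\Omega^p_Z(\log)^\vee(K_Z+H)\big)[p]$. Serre duality and Theorem \ref{thm_AN}, applied to the ample divisors $H+mh^*P$, give
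\begin{equation}\label{eq_regular}
\bH^i(S,\sG(mP))=0\qquad\text{for }i>0,\ m\ge0.
\end{equation}
Taking $m\gg0$ shows that $\sG$ has no cohomology sheaves in positive degrees. Let $\sG^0=\sH^0(\sG)$, and let $\Sigma$ be the finite set cut out by $n$ general members of $|P|$. By \eqref{eq_regular} and the Koszul resolution of $\sO_\Sigma$, the map $\bH^0(S,\sG(nP))\to\sG^0(nP)|_\Sigma$ is surjective. So $\sG^0(nP)$ is generically generated by global sections.

Grothendieck duality gives $Rh_*\big(\Omega^p_Z(\log)(-H)\big)[e-p]\simeq R\mathcal{H}om(\sG,\omega_S)$. Therefore the group in \eqref{eq_class} is
\[
\Hom_U\big(\sG^0,(\Sym^{e-p}V)(K_S-Q)\big).
\]
A nonzero element is generically nonzero, so it carries some global section of $\sG^0(nP)$ to a nonzero section of $(\Sym^{e-p}V)(K_S+nP-Q)$ over $U$. This section extends to $S$.
\end{proof}

The rest follows the pattern of \cite{KT,Shentu}: Viehweg's fiber product trick \cite{Viehweg}, then slope estimates. For a movable class $\alpha$, let $\mu^{\max}_\alpha$ denote the maximal slope of a nonzero subsheaf. We need three known facts.
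\begin{enumerate}
\item[(a)] $\mu_\alpha^{\max}(V^{\otimes j})=j\,\mu_\alpha^{\max}(V)$ \cite[Theorem 4.2]{GKP}.
\item[(b)] If $K_S+D$ is pseudo-effective, then every torsion-free quotient of $V$ has pseudo-effective determinant \cite{CP}. Hence $0\le\mu_\alpha^{\max}(V)\le(K_S+D)\cdot\alpha$.
\item[(c)] If $K_S+D$ is ample, then $V$ is semistable for $\alpha=(K_S+D)^{n-1}$ \cite{Guenancia}. Hence $\mu^{\max}_\alpha(V)=\frac1n(K_S+D)^n$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_Arakelov}(1) and (2)]
Take $\rho\colon\widetilde S\to S$ and $f$ as in \S\ref{section_moduli}, and put $W=f_*\sO_X(rL_f)$. Let $k$ be sufficiently divisible, and let $f'$ be the $klr$-fold fiber power of $f$. It is a stable family of relative dimension $klrd$ (see \cite[Corollary 4.3]{WW}). By the K\"unneth formula, a fiber power of a smooth model is a smooth model of the fiber power, and
\[f'_*\sO(rL_{f'})=W^{\otimes klr}\supset(\det W)^{\otimes kr}.\]
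By \eqref{eq_det}, $L_{f'}-k(\xi\rho f')^*\lambda$ is therefore $\bQ$-effective on some component. It becomes ample after adding a large multiple of $(\rho f')^*P$. By convexity, it becomes big on that component after adding $(\rho f')^*P$.

Apply Lemma \ref{lem_comparison} and Proposition \ref{prop_symmetric} with $Q=k\xi^*\lambda-P$. For some $j\le klrd$ we obtain an injection
\[
\sO_S\big(k\xi^*\lambda-K_S-(n+1)P\big)\hookrightarrow\Sym^jV\subset V^{\otimes j}.
\]
By (a) and (b), the left side has degree at most $klrd\,\mu^{\max}_\alpha(V)$ on $\alpha$. Dividing by $k$ and letting $k\to\infty$ gives
\[\xi^*\lambda\cdot\alpha\le lrd\,\mu_\alpha^{\max}(V).\]
Now (b) yields (1), and (c) yields (2).
\end{proof}

\end{document}
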